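\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Add}{\mathrm{Add}\,}
\newcommand{\Modst}{\underline{\mathrm{Mod}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\Ln}{\Lambda^{\natural}}

\begin{document}
\title{Limits and colimits in the stable category of an arbitrary ring}
\author{Claude}
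\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the (co)completeness problem for the (projectively) stable module category of an arbitrary associative ring. This category is complete if and only if it is cocomplete, if and only if the ring is stably equivalent to a semiprimary hereditary ring. It has kernels if and only if the ring is stably equivalent to a left hereditary ring with enough idempotents. It has products if and only if it is the homotopy category of a model category, if and only if the ring is stably equivalent to a left perfect right coherent ring. In each case the rings are described explicitly. No finiteness conditions are assumed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our rings are associative, and our modules are left modules. The stable category of a ring $\Lambda$ is obtained from the category of all $\Lambda$-modules by identifying two homomorphisms whenever their difference factors through a projective. It goes back to the homotopy theory of modules of Eckmann and Hilton~\cite{H}. Like a homotopy category, it always has coproducts and weak kernels. The question of when it has actual limits and colimits is the (co)completeness problem studied by Martsinkovsky and Zangurashvili~\cite{MZ}.

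They proved that the stable category has kernels when $\Lambda$ is left hereditary, and that it has products when $\Lambda$ is left perfect and right coherent. These are exactly the rings for which the quotient functor \emph{preserves} kernels and products, respectively. Zangurashvili~\cite{Z} later showed that a ring with all three properties has a cocomplete stable category. She also proved a converse for left hereditary rings without nonzero projective injective modules.

One might expect these sufficient conditions to be necessary. They are not, because a limit in the stable category need not come from a limit of modules. Let $V$ be an infinite-dimensional vector space over a field $k$, and let $\Lambda = k \oplus V$ with $V^{2} = 0$. This ring has infinite global dimension and is not coherent. Nevertheless, its stable category is equivalent to that of the hereditary ring
\[
\begin{pmatrix} k & 0 \\ V & k \end{pmatrix},
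\]
and is therefore complete and cocomplete. The second ring is obtained from the first by splitting the simple module into a source and a sink. More generally, this can be done to any \texttt{node} of a semiprimary ring with radical $J$. A node is a simple module $\Lambda e/Je$, with $e$ a primitive idempotent, such that $Je \neq 0$, $eJ \neq 0$, and $JeJ = 0$.

Our goal is to solve the (co)completeness problem for all rings, by showing that this kind of splitting accounts for every exception. The main result, Theorem~\ref{main}, says that the stable category of a ring is complete if and only if it is cocomplete, and that this happens precisely when the ring is semiprimary and its radical is a direct sum of a projective module and nodes. These are exactly the rings stably equivalent to semiprimary hereditary rings.

We also settle the two halves of the problem separately. By Theorem~\ref{kernels}, the stable category has kernels if and only if the ring is a square-zero extension of a left hereditary ring by a bimodule which is flat on the right, and semisimple and $\Sigma$-injective on the left. By Theorem~\ref{products}, it has products if and only if the ring is semiprimary and every product of projectives is a direct sum of a projective module and nodes. The latter is a stable counterpart of Chase's theorem~\cite{C}. It also identifies the rings for which the Eckmann--Hilton category is equivalent to the homotopy category of some model category. The existence of the standard model structure on the module category itself was studied by Beligiannis~\cite{Be}.

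For finitely generated modules over artin algebras, the algebras stably equivalent to hereditary ones were characterized by Auslander and Reiten, in terms of the submodules of projectives~\cite{AR1, AR2}. Their theorem is the prototype of our Theorems~\ref{kernels} and~\ref{main}. The splitting construction is due to them, to Reiten~\cite{R}, and, for nodes of artin algebras, to Mart\'inez-Villa~\cite{MV}. Over an arbitrary ring there is no duality and there are no almost split sequences. The chain conditions, too, have to be derived from the existence of limits.

Here is the plan of the paper. Section~\ref{Notation} fixes notation and collects some formal facts. In Section~\ref{Nodal}, we extend the splitting construction to arbitrary rings, using what we call nodal ideals.

Section~\ref{Kernels} is about kernels. Their existence forces every morphism out of a submodule of a projective to be von Neumann regular. Testing this against two modules built from injectives, we find that the singular ideal of the ring is semisimple and is the only obstruction to heredity.

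In Section~\ref{Chain}, we show that products in the stable category are equivalent to weak cokernels, and that countable products already force the ring to be semiprimary. In Section~\ref{Projectives}, we decompose products of projectives and obtain Theorem~\ref{products}.

The main theorem is proved in Section~\ref{Main}. It shows that (co)completeness is a left-right symmetric property of a ring, and it removes the additional hypothesis from the theorem of~\cite{Z}.

For background on rings and modules we refer to~\cite{AF} and~\cite{L}, and for model categories to~\cite{Ho}.

\section{Notation and preliminaries}\label{Notation}

\textbf{Blanket assumptions}. A ring has an identity unless it is called a ring with enough idempotents, in which case its modules are assumed unital. Limits and colimits are small. The letter $\Lambda$ denotes a ring and $J$ its Jacobson radical.
\medskip

The stable category is denoted by $\Lambda$-$\Modst$, and the class of a homomorphism $f$ by $\underline{f}$. We write $f \sim g$ if $\underline f = \underline g$. Two rings are \texttt{stably equivalent} if their stable categories are equivalent. A module $A$ is a retract of $B$ in the stable category if and only if it is a direct summand of $B \oplus P$ for some projective $P$. By a \texttt{syzygy module} we mean a submodule of a projective module. The class of direct summands of direct sums of copies of $M$ is denoted by $\Add M$.

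The \texttt{singular submodule} $Z(M)$ consists of the elements of $M$ whose annihilators are essential left ideals, and $M$ is singular if $Z(M) = M$. Homomorphisms preserve singular submodules. The quotient by an essential submodule is singular, and a projective simple module is not. The left singular ideal $Z(\Lambda)$ is two-sided, and $Z(P) = Z(\Lambda)P$ for every projective $P$. See~\cite[\S 7]{L}.

A ring is \texttt{semiprimary} if $\Lambda/J$ is semisimple and $J$ is nilpotent. By Bass's theorem~\cite[28.4]{AF}, $\Lambda$ is left perfect if and only if it has the DCC on principal right ideals. In that case $\Lambda/J$ is semisimple, and for any sequence $j_{1}, j_{2}, \ldots$ in $J$ some product $j_{1} \cdots j_{n}$ is zero.

A \texttt{weak kernel} is defined like a kernel, but without the uniqueness of factorizations. Weak cokernels are defined dually. The next lemma collects Lemma~5.3, Proposition~4.3, Proposition~3.5, and Proposition~5.4 of~\cite{MZ}.

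\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] If $f : A \to B$ satisfies $f \sim 0$ and $\pi : C \to B$ is surjective, then $f = \pi q$ for some $q$ factoring through a free module.
\item[(b)] If $0 \to K \overset{k}{\to} A \overset{f}{\to} B \to 0$ is exact, then $\underline{k}$ is a weak kernel of $\underline{f}$.
\item[(c)] Direct sums of modules are coproducts in the stable category.
\item[(d)] If $f$ is surjective and $\underline f$ is a split epimorphism, then $f$ splits. \qed
\end{itemize}
\end{lemma}

Adding a projective summand to its domain, we can represent any morphism of the stable category by a surjection. Thus every morphism has a weak kernel. The following fact and its proof are due to Freyd~\cite{F}.

\begin{lemma}\label{idempotents}
Idempotents split in the stable category.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent on $A$ in the stable category. Let $\iota_{n}$ and $p_{n}$, $n \geq 0$, be the injections and projections of $A^{(\N)}$, and put $\iota_{-1} = 0$. Define endomorphisms of $A^{(\N)}$ by
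\[
\varphi \iota_{n} = \iota_{n}(1-e) + \iota_{n-1}e, \qquad \psi \iota_{n} = \iota_{n}(1-e) + \iota_{n+1}e.
\]
Then $\varphi\psi = 1$ and $1 - \psi\varphi = \iota_{0} e p_{0}$. By Lemma~\ref{basic}(d), split epimorphisms of the stable category have kernels. Hence $\iota_{0}ep_{0} = mr$ with $rm = 1$. It follows that $e = (p_{0}m)(r\iota_{0})$ and $(r\iota_{0})(p_{0}m) = 1$.
\end{proof}

A morphism $f$ in an additive category is \texttt{regular} if $f = fsf$ for some $s$. By Lemma~\ref{basic}(a), the class of a surjection $\pi$ is regular if and only if
\begin{equation}\label{reg}
\pi = \pi s \pi + \pi q
\end{equation}
for some homomorphisms $s$ and $q$, with $q$ factoring through a free module.

We shall also use two standard formal observations.

\begin{lemma}\label{formal}
In an additive category, let $k$ be a weak kernel of $f$, and let $h$ be a weak kernel of $k$.
\begin{itemize}
\item[(a)] If $f$ has a kernel, then $h$ is regular.
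\item[(b)] If $h$ has a cokernel, then $f$ has a kernel.
\end{itemize}
In particular, an additive category with weak kernels and cokernels has kernels. Dually, one with weak cokernels and kernels has cokernels.
\end{lemma}

\begin{proof}
(a) Let $m$ be a kernel of $f$, and write $k = mu$ and $m = kv$. Then $k(1 - vu) = 0$, so $1 - vu = hs$ for some $s$. Since $muh = kh = 0$, we have $uh = 0$. Hence $h = (1-vu)h = hsh$.

(b) Let $c$ be a cokernel of $h$, and write $k = mc$. As $c$ is an epimorphism, $fm = 0$. Thus $m$ is a weak kernel of $f$, and $m = kv$ for some $v$. From $k(1 - vc) = 0$ we see that $1 - vc$ factors through $h$. Therefore $c = cvc$, and $cv = 1$. If $mx = 0$, then $vx$ factors through $h$, and $x = cvx = 0$. So $m$ is a kernel of $f$.
\end{proof}

\section{Nodal ideals and stable equivalences}\label{Nodal}

\begin{definition}
An ideal $\fa$ of $\Lambda$ is \texttt{nodal} if $\fa^{2} = 0$, the left module $\fa$ is semisimple, and every direct sum of copies of $\fa$ is injective as a left $\Lambda/\fa$-module.
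\end{definition}

Fix a nodal ideal $\fa$ and put $\Lb = \Lambda/\fa$. For any module $B$, the submodule $\fa B$ is a quotient of a direct sum of copies of $\fa$. Hence it lies in $\Add \fa$ and is injective over $\Lb$.

\begin{lemma}\label{nodal-maps}
\begin{itemize}
\item[(a)] If $f : A \to B$ has image in $\fa B$, then $f \sim 0$.
\item[(b)] If $N \in \Add \fa$, then $\underline{f}$ is regular for every $f : N \to B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $Q \to B$ be a surjection with $Q$ free. The induced surjection of semisimple modules $\fa Q \to \fa B$ splits, so $f$ lifts to $Q$.

(b) Write $N = N_{1} \oplus N_{2}$ with $N_{1} = f^{-1}(\fa B)$. The map $N_{2} \to B/\fa B$ is injective and therefore splits. This gives $s : B \to N_{2} \subset N$ such that $sf$ is the projection onto $N_{2}$. The image of $f - fsf$ lies in $\fa B$, and (a) applies.
\end{proof}

Let $\mathbf{C}(\fa)$ be the category of triples $(U, V, \varphi)$, where $U$ is a $\Lb$-module, $V \in \Add \fa$, and $\varphi : \fa \otimes_{\Lb} U \to V$ is a homomorphism. Morphisms are pairs of homomorphisms compatible with the maps $\varphi$. This is an abelian category, in which exactness is checked componentwise. The objects $(U, \fa \otimes U, 1)$ with $U$ projective, and the objects $(0, V, 0)$, are projective. Every object is a quotient of a direct sum of two such objects.

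In fact, $\mathbf{C}(\fa)$ is a module category. Let $(S_{t})_{t \in T}$ represent the isomorphism classes of simple submodules of $\fa$. Put $D_{t} = \End(S_{t})^{\mathrm{op}}$ and $M_{t} = \Hom(S_{t}, \fa)$. The functors $\Hom(S_{t}, -)$ identify $\Add \fa$ with the product of the categories of $D_{t}$-modules, and they carry $\fa \otimes_{\Lb} U$ to $M_{t} \otimes_{\Lb} U$. Thus $\mathbf{C}(\fa)$ is equivalent to the category of modules over
\[
\Gamma(\fa) = \begin{pmatrix} \Lb & 0 \\ \bigoplus_{t} M_{t} & \bigoplus_{t} D_{t} \end{pmatrix}.
\]
This is a ring with enough idempotents, and it has an identity when $T$ is finite.

The next result adapts the constructions of~\cite{AR1}, \cite{R}, and~\cite{MV} to our setting.

\begin{proposition}\label{equivalence}
The functor $\mathcal{F}(A) = (A/\fa A, \fa A, \mu)$, where $\mu$ is given by multiplication, induces an equivalence from $\Lambda$-$\Modst$ to the stable category of $\mathbf{C}(\fa)$.
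\end{proposition}

\begin{proof}
If $P$ is projective, then $\fa \otimes_{\Lb} P/\fa P \simeq \fa P$, so $\mathcal{F}(P)$ is projective. Hence $\mathcal{F}$ passes to the stable categories.

We first show that $\mathcal{F}$ is full. Let $(u,v) : \mathcal{F}(A) \to \mathcal{F}(B)$ be a morphism, and let $\pi : P \to A$ be a surjection with $P$ free and kernel $K$. Lift the composition $P \to A/\fa A \overset{u}{\to} B/\fa B$ to $g : P \to B$. The compatibility of $u$ and $v$ says that $g = v\pi$ on $\fa P$. In particular, $g$ vanishes on $K \cap \fa P$. Moreover, $g(K) \subset \fa B$. Since $\fa B$ is injective over $\Lb$, the resulting map $K/(K \cap \fa P) \to \fa B$ extends to $P/\fa P$. We obtain $h : P \to \fa B$ which vanishes on $\fa P$ and agrees with $g$ on $K$. Then $g - h$ induces $f : A \to B$ with $\mathcal{F}(f) = (u,v)$.

Next, suppose $f : A \to B$ is such that $\mathcal{F}(f)$ factors through a projective. Choose a surjection $\rho : Q \to B$ with $Q$ free. Then $\mathcal{F}(f)$ lifts over the epimorphism $\mathcal{F}(\rho)$. By fullness, $\mathcal{F}(f - \rho g) = 0$ for some $g : A \to Q$. So $f - \rho g$ has image in $\fa B$, and $f \sim 0$ by Lemma~\ref{nodal-maps}(a).

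It remains to prove density. Splitting off a projective summand $(0, V', 0)$, we need only consider $(U,V,\varphi)$ with $\varphi$ surjective. Choose a free $\Lambda$-module $P$ and a surjection $P/\fa P \to U$, with kernel $K$. Let $L$ be the kernel of the surjection
\[
\fa P \simeq \fa \otimes P/\fa P \longrightarrow \fa \otimes U \overset{\varphi}{\longrightarrow} V,
\]
and put $B = P/L$. Then $\fa B \simeq V$ and $B/\fa B = P/\fa P$. The preimage $K'$ of $K$ in $B$ is annihilated by $\fa$, since $\fa \otimes K \to \fa \otimes U$ is zero. By injectivity, $K' = \fa B \oplus K''$ for some $K''$, and $\mathcal{F}(B/K'') \simeq (U,V,\varphi)$.
\end{proof}

For the rest of this section, $\Lambda$ is semiprimary. A primitive idempotent $e$, and the corresponding simple module $\Lambda e/Je$, is called a node if
\[
Je \neq 0, \qquad eJ \neq 0, \qquad JeJ = 0.
\]
This depends only on the isomorphism class of $\Lambda e$. Write $1$ as a sum of orthogonal primitive idempotents, let $\ve$ be the sum of those which are nodes, and put $\ve' = 1 - \ve$. Then $J \ve J = 0$, and both $\ve \Lambda \ve'$ and $\ve' \Lambda \ve$ lie in $J$. It follows that $\fn = \ve J$ is an ideal. Set $D = \ve\Lambda\ve/\ve J \ve$ and
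\begin{equation}\label{natural}
\Ln = \begin{pmatrix} D & 0 & 0 \\ \ve' J \ve & \ve'\Lambda\ve' & 0 \\ \ve J \ve & \ve J \ve' & D \end{pmatrix},
\end{equation}
with multiplication induced by that of $\Lambda$. If $\Lambda$ has no nodes, then $\Ln = \Lambda$.

\begin{proposition}\label{node-splitting}
The ideal $\fn$ is nodal, and $\Add \fn$ is the class of direct sums of nodes. The ring $\Ln$ is semiprimary, has no nodes, and is stably equivalent to $\Lambda$.
\end{proposition}

\begin{proof}
We have $J\fn = 0$ and $\ve'\fn = 0$. Hence $\fn^{2} = 0$, and $\fn$ is a direct sum of nodes. Each node occurs in it, because $eJ \neq 0$. Suppose a direct sum of nodes $N$ is a submodule of a $\Lambda/\fn$-module $Y$. Then $N \cap JY \subset \ve JY = 0$. So $N$ embeds in the semisimple module $Y/JY$ and is a direct summand of $Y$. Thus $\fn$ is nodal.

The category $\Add \fn$ is the category of $D$-modules. The upper left $2 \times 2$ block of~\eqref{natural} is $\Lambda/\fn$, and its last row is $(\fn, D)$. Hence $\mathbf{C}(\fn)$ is the category of $\Ln$-modules, and Proposition~\ref{equivalence} gives the stable equivalence.

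The radical $J'$ of $\Ln$ consists of the off-diagonal entries together with $\ve' J \ve'$. It is nilpotent, with a semisimple quotient. Let $e$ be a primitive idempotent in one of the three diagonal entries. In the first entry $eJ' = 0$, and in the third $J'e = 0$. In the second, $J'e$, $eJ'$, and $J'eJ'$ are identified with $Je$, $eJ$, and $JeJ$, and $e$ is not a node of $\Lambda$. So $\Ln$ has no nodes.
\end{proof}

\section{Kernels in the stable category}\label{Kernels}

In this section, $\Lambda$ is again an arbitrary ring, and $\fz = Z(\Lambda)$ is its left singular ideal.

\begin{lemma}\label{syzygy-regular}
Suppose $\Lambda$-$\Modst$ has kernels. If $X$ is a syzygy module, then $\underline{h}$ is regular for every homomorphism $h : X \to M$.
\end{lemma}

\begin{proof}
Embed $X$ in a projective $P$, and let $A$ be the pushout of $h$ and this embedding. There are exact sequences
\[
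0 \to X \to M \oplus P \to A \to 0 \qquad \text{and} \qquad 0 \to M \to A \to P/X \to 0.
\]
By Lemma~\ref{basic}(b), $\underline{h}$ is a weak kernel of a weak kernel of $A \to P/X$. Now apply Lemma~\ref{formal}(a).
\end{proof}

The next two lemmas apply this to two particular homomorphisms.

\begin{lemma}\label{singular-semisimple}
If $\Lambda$-$\Modst$ has kernels, then every singular syzygy module is semisimple.
\end{lemma}

\begin{proof}
Let $X$ be such a module. It suffices to show that any essential submodule $W$ of $X$ equals $X$. Let $E$ be an injective envelope of $X$, and let $j : W \to Z(E)$ be the inclusion. By Lemma~\ref{syzygy-regular},
\[
j = jsj + p,
\]
where $s : Z(E) \to W$, and $p$ factors as $W \to F \to Z(E)$ with $F$ free.

Each basis element of $F$ is mapped to an element with an essential annihilator. So the kernel of $F \to Z(E)$ is essential in $F$. Its preimage in $W$ is essential, and therefore $\Ker p$ is essential in $W$, and hence in $E$.

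Extend $js$ to an endomorphism $\theta$ of $E$. It is the identity on $\Ker p$. Thus $\theta$ is a monomorphism whose image is both injective and essential, i.e., an automorphism. Consequently,
\[
X \subset Z(E) = \theta(Z(E)) \subset W. \qedhere
\]
\end{proof}

\begin{lemma}\label{retract}
If $\Lambda$-$\Modst$ has kernels, then every syzygy module is a retract, in the stable category, of one of its singular submodules.
\end{lemma}

\begin{proof}
Let $X$ be a syzygy module. Choose a surjection $\pi : F \to X$ with $F$ free, and an embedding $\iota : F \to E$ with $E$ injective. Let $f : X \to Y$ and $g : E \to Y$ form the pushout, so that $f\pi = g\iota$. Applying Lemma~\ref{basic}(b) to
\[
0 \to F \to X \oplus E \to Y \to 0,
\]
we see that $X \oplus E \to Y$ is a monomorphism in the stable category. Hence so is $\underline{f}$. By Lemma~\ref{syzygy-regular}, $\underline{f}$ is also regular. Therefore $sf \sim 1_{X}$ for some $s : Y \to X$.

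Put $\sigma = sg : E \to X$. Since $sf\pi = \sigma\iota$, the image of $sf$ lies in $\sigma(E)$. So $X$ is a retract of $\sigma(E)$ in the stable category.

Write $E = E_{1} \oplus E_{2}$, where $E_{1}$ is an injective envelope of $\Ker \sigma$. Then $\sigma(E) = \sigma(E_{1}) \oplus \sigma(E_{2})$. The first summand is isomorphic to $E_{1}/\Ker\sigma$ and is singular. The second is isomorphic to $E_{2}$. Being an injective submodule of a projective, it is projective.
\end{proof}

We can now describe the rings whose stable categories are finitely complete.

\begin{theorem}\label{kernels}
For a ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\Lambda$-$\Modst$ has kernels, i.e., is finitely complete;
\item the left singular ideal $\fz$ is nodal, and every submodule of a projective module is a direct sum of a projective module and a module in $\Add \fz$;
\item there is a nodal ideal $\fa$ such that $\Lambda/\fa$ is left hereditary and $\fa$ is flat as a right $\Lambda/\fa$-module;
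\item $\Lambda$ is stably equivalent to a left hereditary ring with enough idempotents.
\end{enumerate}
When these conditions hold, one can take $\fa = \fz$ in (3) and the ring $\Gamma(\fz)$ in (4). The latter has an identity if $\fz$ has finitely many simple submodules up to isomorphism, for instance, if $\Lambda$ is left noetherian or semilocal.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). By Lemma~\ref{singular-semisimple}, $\fz$ is semisimple. It is thus contained in every essential left ideal, and in particular in the left annihilator of each of its own elements. So $\fz^{2} = 0$.

Let $N$ be a direct sum of copies of $\fz$, and let $j : N \to Y$ be an embedding in a $\Lambda/\fz$-module. As $N$ is singular, any map from $N$ to a free module $F$ has image in $\fz F$. Hence any map $N \to Y$ factoring through a projective is zero. Since $N$ is a syzygy module, Lemma~\ref{syzygy-regular} now gives $j = jsj$, and $j$ splits. Thus $\fz$ is nodal.

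Let $X$ be a submodule of a projective $P$. Then $\fz X \subset Z(X) \subset \fz P$, so $Z(X) = \fz X \oplus N$ with $N \in \Add \fz$. The embedding $N \to X/\fz X$ splits. This yields a decomposition $X = X' \oplus N$ with $\fz X' = \fz X$, and then $Z(X') = \fz X'$. By Lemma~\ref{nodal-maps}(a), the inclusion of $Z(X')$ in $X'$ factors through a projective. By Lemma~\ref{retract}, the identity of $X'$ factors through that inclusion in the stable category. So $X'$ is projective.
\smallskip

(2) $\Rightarrow$ (3). Take $\fa = \fz$. Let $I$ be a left ideal containing $\fz$, and write $I = P \oplus N$ with $P$ projective and $N \in \Add \fz$. Then $\fz = Z(I) = \fz P \oplus N$. Hence $I/\fz \simeq P/\fz P$ is projective over $\Lambda/\fz$. Moreover, the multiplication map $\fz \otimes_{\Lambda/\fz} I/\fz \to \fz$ is identified with the isomorphism $\fz \otimes_{\Lambda} P \to \fz P$ followed by an inclusion, so it is injective. As $I$ was arbitrary, $\Lambda/\fz$ is left hereditary and $\fz$ is flat over it.
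\smallskip

(3) $\Rightarrow$ (4). By Proposition~\ref{equivalence}, it suffices to show that subobjects of projectives in $\mathbf{C}(\fa)$ are projective. Let $(U,V,\varphi)$ be a subobject of $(U_{0}, \fa \otimes U_{0}, 1) \oplus (0, V_{0}, 0)$, with $U_{0}$ projective. Then $U$ is projective. By flatness, $\fa \otimes U \to \fa \otimes U_{0}$ is injective, and so is $\varphi$. Since $V$ is semisimple, $(U,V,\varphi) \simeq (U, \fa \otimes U, 1) \oplus (0,V',0)$ for some $V'$.
\smallskip

(4) $\Rightarrow$ (1). For rings with identity this is~\cite[Proposition~4.11]{MZ}. In general, note that Lemma~\ref{basic}(b) holds, with the same proof, in any abelian category with enough projectives. Let $0 \to K \to A \overset{f}{\to} B \to 0$ be exact, and let $P \to B$ be a surjection with $P$ projective and kernel $X$. Lifting it to $A$, we get an exact sequence $0 \to X \to K \oplus P \to A \to 0$. Over a left hereditary ring $X$ is projective. So the weak kernel $K \to A$ of $\underline{f}$ is a monomorphism in the stable category, and hence a kernel.
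\end{proof}

\begin{corollary}
The stable category of a left nonsingular ring, e.g., of a domain or of a von Neumann regular ring, has kernels if and only if the ring is left hereditary. \qed
\end{corollary}

\begin{example}
Let $H$ be the ring of eventually constant sequences over a field $k$, and let $H \to k$ assign to a sequence its limit. The ring $H$ is von Neumann regular. It is hereditary, since its ideals are countably generated. As $k$ is flat over $H$, every $k$-vector space is an injective $H$-module. Hence the trivial extension $\Lambda = H \ltimes k$ satisfies condition (3), with $\fa = 0 \oplus k$. Its stable category has kernels, although $\Lambda$ is neither hereditary nor semiperfect.
\end{example}

\section{Products in the stable category and chain conditions}\label{Chain}

We start with a test for the existence of a product. Given a family of modules $(A_{i})_{i \in I}$, choose surjections $\pi_{i} : P_{i} \to A_{i}$ with $P_{i}$ projective. Write
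\[
\pi = \textstyle\prod \pi_{i} : \Pi = \prod P_{i} \longrightarrow A = \prod A_{i}
\]
for their product in the category of modules, and $p_{i} : A \to A_{i}$ for the projections.

\begin{lemma}\label{test}
The following are equivalent:
\begin{enumerate}
\item the family $(A_{i})$ has a product in the stable category;
\item $\underline{\pi}$ is regular;
\item $\underline{\pi}$ has a weak cokernel.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(a), for each module $X$ the sequence
\begin{equation}\label{presentation}
\underline{\Hom}(X, \Pi) \longrightarrow \underline{\Hom}(X, A) \longrightarrow \textstyle\prod \underline{\Hom}(X, A_{i}) \longrightarrow 0
\end{equation}
is exact. In the rest of the proof we work in the stable category and omit the underlines.

(1) $\Rightarrow$ (2). Let $(r_{i} : N \to A_{i})$ be a product. There are $u : A \to N$ and $v : N \to A$ with $r_{i}u = p_{i}$ and $p_{i}v = r_{i}$. Since $p_{i}\pi = 0$ for all $i$, we have $u\pi = 0$. By~\eqref{presentation}, $1 - vu = \pi s$ for some $s$. Hence $\pi = (1-vu)\pi = \pi s \pi$.

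(2) $\Rightarrow$ (3). If $\pi = \pi s \pi$, then $1 - \pi s$ is a weak cokernel of $\pi$.

(3) $\Rightarrow$ (1). Let $c : A \to C$ be a weak cokernel of $\pi$, and write $p_{i} = r_{i}c$. Choose $v : C \to A$ with $p_{i}v = r_{i}$, and put $e = vc$. Then $e\pi = 0$, and $1 - e$ factors through $\pi$ by~\eqref{presentation}. So $e$ is an idempotent, and for each $X$ the image of the first map in~\eqref{presentation} is $(1-e)\,\underline{\Hom}(X,A)$. The image of $e$, which exists by Lemma~\ref{idempotents}, is therefore a product of the $A_{i}$.
\end{proof}

\begin{proposition}\label{weak-cokernels}
The stable category has products if and only if it has weak cokernels.
\end{proposition}

\begin{proof}
The ``if'' part follows from Lemma~\ref{test}. For the converse, let $f : A \to B$ be a homomorphism, and let $F$ be a free module of infinite rank at least $|A|$. Every homomorphism with domain $A$ that factors through a projective factors through $F$. For each $\alpha : A \to F$, let $g_{\alpha} : B \to C_{\alpha}$ be the pushout of $\alpha$ along $f$. Then $g_{\alpha}f \sim 0$, and every $g$ with $gf \sim 0$ factors through some $g_{\alpha}$. So the induced morphism from $B$ to the product of the $C_{\alpha}$ in the stable category is a weak cokernel of $\underline{f}$.
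\end{proof}

To extract chain conditions from Lemma~\ref{test}, we use Chase's lemma~\cite{C} in the functorial form of~\cite{ZH}. We recall its short proof. Let $U_{1} \supset U_{2} \supset \cdots$ be subfunctors of the forgetful functor from modules to abelian groups, each commuting with direct products. Put $U_{\infty}M = \bigcap_{m} U_{m}M$.

\begin{lemma}\label{chase}
Let $\varphi : \prod_{i \geq 1} P_{i} \to Q$ be a homomorphism with $Q$ free. Then there are an integer $n$ and a finitely generated submodule $Q_{0}$ of $Q$ such that
\[
\varphi(U_{n}P_{n}) \subset Q_{0} + U_{\infty}Q.
\]
\end{lemma}

\begin{proof}
Suppose not. Then we can inductively choose $n_{1} < n_{2} < \cdots$, elements $x_{k} \in U_{n_{k}}P_{n_{k}}$, and coordinates $j_{k}$ of $Q$ such that
\[
\varphi(x_{l})_{j_{k}} = 0 \ \text{ for } l < k, \qquad \varphi(x_{k})_{j_{k}} \notin U_{n_{k+1}}\Lambda.
\]
The $j_{k}$ are distinct. Let $x$ be the element of the product with components $x_{k}$ in the positions $n_{k}$ and zeros elsewhere. Then $x - (x_{1} + \cdots + x_{k})$ lies in $U_{n_{k+1}}(\prod P_{i})$. Hence $\varphi(x)_{j_{k}} \neq 0$ for every $k$, which is impossible.
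\end{proof}

\begin{proposition}\label{perfect}
If $\Lambda$-$\Modst$ has countable products, then $\Lambda$ is left perfect.
\end{proposition}

\begin{proof}
Let $a_{1}, a_{2}, \ldots \in \Lambda$ and $b_{m} = a_{1} \cdots a_{m}$. We must show that the chain of right ideals $b_{m}\Lambda$ stabilizes. Set $U_{m}M = b_{m}M$.

Let $B$ be the direct limit of the right multiplications $\Lambda \overset{a_{1}}{\to} \Lambda \overset{a_{2}}{\to} \cdots$. It is generated by elements $y_{0}, y_{1}, \ldots$ with $y_{m-1} = a_{m}y_{m}$. Thus $y_{0} = b_{m}y_{m}$ for all $m$, and $y_{0} \in U_{\infty}B$. Let $P$ be free on $x_{0}, x_{1}, \ldots$, and map it onto $B$ by $x_{m} \mapsto y_{m}$.

Choose a cardinal $\kappa > |\Lambda| + \aleph_{0}$. For $i \geq 1$, let $\pi_{i}$ be the induced map from $P_{i} = P^{(\kappa)}$ to $A_{i} = B^{(\kappa)}$. By Lemma~\ref{test} and~\eqref{reg}, we have $\pi = \pi s \pi + \pi\psi\varphi$, where $\varphi : \Pi \to Q$ and $\psi : Q \to \Pi$, with $Q$ free. Take $n$ and $Q_{0}$ as in Lemma~\ref{chase}.

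For $\alpha < \kappa$, let $w_{\alpha} \in U_{n}P_{n}$ be the element $b_{n}x_{n}$ in the $\alpha$th copy of $P$. Then $\pi(w_{\alpha})$ is $y_{0}$ in the corresponding copy of $B$, so it lies in $U_{\infty}A$. Since $|Q_{0}| < \kappa$, there are $\alpha \neq \beta$ such that $w = w_{\alpha} - w_{\beta}$ satisfies $\varphi(w) \in U_{\infty}Q$. Therefore
\[
\pi(w) = \pi\big(s\pi(w) + \psi\varphi(w)\big) \in \pi(U_{\infty}\Pi).
\]
Projecting onto the $\alpha$th copy in the $n$th factor, we find that $y_{0}$ is the image of an element of $U_{\infty}P$.

The coordinates of that element lie in the right ideal $\mathfrak{b} = \bigcap_{m} b_{m}\Lambda$. Hence $b_{r}y_{r} = y_{0} = cy_{r}$ for some $r$ and some $c \in \mathfrak{b}$. By the definition of a direct limit, $b_{t} = c\,a_{r+1} \cdots a_{t}$ for some $t > r$. So $b_{t} \in \mathfrak{b}$, and the chain stabilizes.
\end{proof}

\begin{proposition}\label{semiprimary}
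If $\Lambda$-$\Modst$ has countable products, then $\Lambda$ is semiprimary.
\end{proposition}

\begin{proof}
By Proposition~\ref{perfect}, $\Lambda$ is left perfect, and we only need to show that $J$ is nilpotent. Consider the ascending chain of ideals $L_{m} = \{a \in \Lambda \mid aJ^{m} = 0\}$, and put $U_{m}M = \{x \in M \mid L_{m}x = 0\}$. This is a submodule of $M$.

Write $\Lambda = P \oplus P'$, where $P'$ is semisimple and $P$ is a direct sum of nonsimple indecomposable projectives. The socle of $P$ lies in $JP$. For $i \geq 1$, take $P_{i} = P^{(\N)}$ and $A_{i} = P_{i}/JP_{i}$. The module $A = \prod A_{i}$ is annihilated by $J$, and so is semisimple. Hence $\pi s = 0$ for every $s : A \to \Pi$. By Lemma~\ref{test} and~\eqref{reg}, $\pi = \pi\psi\varphi$, where $\varphi : \Pi \to Q$ and $\psi : Q \to \Pi$, with $Q$ free. Take $n$ as in Lemma~\ref{chase}.

The component $P_{n} \to P_{n}$ of $\psi\varphi$ induces the identity on $A_{n}$. As $P_{n} \to A_{n}$ is a projective cover, this component is an automorphism. It follows that $U_{n}P_{n} \subset W + U_{\infty}P_{n}$ for some finitely generated submodule $W$ of $P_{n}$. Projecting onto a copy of $P$ on which $W$ has zero image, we get $U_{n}P = U_{\infty}P$. Since $P'$ has finite length, the chain $U_{m}\Lambda$ stabilizes.

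Now $L_{m}$ is a left annihilator, so it is the left annihilator of $U_{m}\Lambda$. Thus $L_{m} = L_{m+1}$ for some $m$. This means that for every $a \notin L_{m}$ there is $j \in J$ with $aj \notin L_{m}$. If $1 \notin L_{m}$, we obtain a sequence in $J$ with $j_{1} \cdots j_{r} \neq 0$ for all $r$, which is impossible in a left perfect ring. Hence $J^{m} = 0$.
\end{proof}

\section{Products of projectives}\label{Projectives}

In the next two propositions, $\Lambda$ is semiprimary, and $I$ is a set such that all $I$-indexed families have products in the stable category.

\begin{proposition}\label{proj-plus-ss}
If $(P_{i})_{i \in I}$ are projective, then $\Pi = \prod P_{i}$ is a direct sum of a projective module and a semisimple module.
\end{proposition}

\begin{proof}
Put $\Pi_{n} = \prod J^{n}P_{i}$. The projection $\rho_{n} : \Pi \to \Pi/\Pi_{n}$ is the product of the surjections $P_{i} \to P_{i}/J^{n}P_{i}$. By Lemma~\ref{test} and~\eqref{reg},
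\[
1_{\Pi} = s_{n}\rho_{n} + q_{n} + \eta_{n},
\]
where $q_{n} \sim 0$ and $\eta_{n}(\Pi) \subset \Pi_{n}$.

Let $\mathfrak{N}$ be the ideal of endomorphisms of $\Pi$ that factor through a direct sum of a projective module and a semisimple module. Set $\theta_{0} = 1$ and $\theta_{n} = \eta_{n}\theta_{n-1}$. Then $\theta_{n}(\Pi) \subset \Pi_{n}$, and
\[
\theta_{n-1} - \theta_{n} = s_{n}\rho_{n}\theta_{n-1} + q_{n}\theta_{n-1}.
\]
The image of $\rho_{n}\theta_{n-1}$ lies in the semisimple module $\Pi_{n-1}/\Pi_{n}$. Hence $\theta_{n-1} - \theta_{n} \in \mathfrak{N}$. Since $\theta_{n} = 0$ for large $n$, we conclude that $1 \in \mathfrak{N}$.

So $\Pi$ is a direct summand of a direct sum of indecomposable projectives and simple modules. These are cyclic modules with local endomorphism rings. By the Crawley--J{\o}nsson--Warfield theorem~\cite[26.5]{AF}, $\Pi$ is itself a direct sum of such modules.
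\end{proof}

\begin{proposition}\label{proj-plus-nodes}
If $(P_{i})_{i \in I}$ are projective, then every nonprojective simple direct summand of $\Pi = \prod P_{i}$ is a node.
\end{proposition}

\begin{proof}
Let $S \simeq \Lambda e/Je$ be such a summand, with $e$ primitive. It is generated by an element $x = (x_{i})$ with $ex = x$, $Jx = 0$, and $x \notin J\Pi$. Since $S$ is not projective, $Je \neq 0$.

Consider the right ideal $R = \{c \in e\Lambda \mid Jc = 0\}$. Each nonzero element of $R$ generates a left ideal isomorphic to $S$. That left ideal is not a direct summand of $\Lambda$, so $R \subset eJ$. Looking at coordinates, we see that for any projective module $Q$,
\begin{equation}\label{socle}
\{w \in Q \mid ew = w,\ Jw = 0\} = RQ.
\end{equation}
As some $x_{i}$ is nonzero, $R \neq 0$, and hence $eJ \neq 0$. It remains to prove that $JeJ = 0$.

Suppose that $Jb \neq 0$ for some $b \in eJ$. Put $Y = \Lambda/Jb$ and $y = b + Jb$. Then $y \neq 0$, $ey = y$, and $Jy = 0$. Define
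\[
A_{i} = (P_{i} \oplus Y)/\Lambda(x_{i}, -y),
\]
and let $\pi_{i} : P_{i} \oplus \Lambda \to A_{i}$ be the natural surjection. Let $\pi : \Pi' = \Pi \oplus \Lambda^{I} \to A$ be the product of the $\pi_{i}$, and put $z = \pi(x,0)$. If $\mathbf{1} \in \Lambda^{I}$ has all coordinates equal to $1$, then $z = b\,\pi(0, \mathbf{1})$. So $z \in JA$.

By Lemma~\ref{test} and~\eqref{reg},
\[
z = \pi s(z) + \pi q(x,0),
\]
where $q$ factors through a free module. By~\eqref{socle}, $q(x,0) \in R\Pi'$. The element $s(z)$ is fixed by $e$, is annihilated by $J$, and lies in $J\Pi'$. By Proposition~\ref{proj-plus-ss}, $J\Pi'$ is contained in a projective summand of $\Pi'$. So~\eqref{socle} gives $s(z) \in R\Pi'$ as well. We conclude that $z \in RA$.

Thus there are finitely many elements $c_{k} \in R$, $u_{k} = (u_{ki}) \in \Pi$, and $(v_{ki}) \in Y^{I}$, and there are $r_{i} \in \Lambda$, such that for every $i$
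\begin{equation}\label{coordinates}
(x_{i}, 0) - \sum_{k} c_{k}(u_{ki}, v_{ki}) = r_{i}(x_{i}, -y).
\end{equation}
The second component shows that $r_{i}y \in RY$. Hence $(r_{i} - j_{i})b \in R$ for some $j_{i} \in J$.

If $r_{i}e \notin Je$, then $(r_{i} - j_{i})e$ generates $\Lambda e$. In that case $b = eb$ lies in $\Lambda R$, and $Jb = 0$, contrary to our assumption. Therefore $r_{i}e \in Je$, and $r_{i}x_{i} = 0$ for all $i$. The first component of~\eqref{coordinates} now gives $x = \sum_{k} c_{k}u_{k} \in J\Pi$, a contradiction.
\end{proof}

The passage from countable products to arbitrary ones rests on the following observation.

\begin{lemma}\label{coherent}
If $\Lambda$ is semiprimary and the left module $\Lambda^{\N}$ is flat, then $\Lambda$ is right coherent.
\end{lemma}

\begin{proof}
Given $r_{1}, \ldots, r_{n} \in \Lambda$, let $K$ be the right module of all $(a_{1}, \ldots, a_{n}) \in \Lambda^{n}$ with $\sum r_{j}a_{j} = 0$. A sequence of elements of $K$ amounts to a relation $\sum r_{j}x_{j} = 0$ in $\Lambda^{\N}$. By the equational criterion for flatness, every such sequence lies in a finitely generated submodule of $K$. So the semisimple module $K/KJ$ has finite length. Since $J$ is nilpotent, $K$ is finitely generated.
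\end{proof}

In the theorem below, a model category is understood to have all small limits and colimits. Its homotopy category then has products, computed as products of fibrant objects~\cite[1.3.11]{Ho}. We shall also use the following result of Beligiannis~\cite{Be}: the category of modules over a left perfect right coherent ring has a model structure whose homotopy category is the stable category.

\begin{theorem}\label{products}
For a ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\Lambda$-$\Modst$ has countable products;
\item $\Lambda$-$\Modst$ has products;
\item $\Lambda$-$\Modst$ has weak cokernels;
\item $\Lambda$-$\Modst$ is equivalent to the homotopy category of a model category;
\item $\Lambda$ is semiprimary, and every direct product of projectives is a direct sum of a projective module and nodes;
\item $\Lambda$ is semiprimary, and $\Ln$ is right coherent;
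\item $\Lambda$ is stably equivalent to a left perfect right coherent ring.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (6). By Proposition~\ref{semiprimary}, $\Lambda$ is semiprimary. By Proposition~\ref{node-splitting}, $\Ln$ is a semiprimary ring without nodes whose stable category has countable products. Propositions~\ref{proj-plus-ss} and~\ref{proj-plus-nodes}, applied to $\Ln$, show that $(\Ln)^{\N}$ is projective. Now use Lemma~\ref{coherent}.
\smallskip

(6) $\Rightarrow$ (7). This is immediate from Proposition~\ref{node-splitting}.
\smallskip

(7) $\Rightarrow$ (4) $\Rightarrow$ (2). These are the two facts just recalled. The implication (7) $\Rightarrow$ (2) is also~\cite[Corollary~3.2]{MZ}.
\smallskip

(2) $\Rightarrow$ (1) is trivial, and (2) $\Leftrightarrow$ (3) is Proposition~\ref{weak-cokernels}.
\smallskip

(2) $\Rightarrow$ (5). Combine Propositions~\ref{semiprimary}, \ref{proj-plus-ss}, and~\ref{proj-plus-nodes}.
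\smallskip

(5) $\Rightarrow$ (2). In the stable category, a product of projectives is isomorphic to a module in $\Add \fn$. By Lemma~\ref{nodal-maps}(b), every morphism out of it is regular, and Lemma~\ref{test} applies.
\end{proof}

Right artinian rings are left perfect and right coherent. Hence we have

\begin{corollary}
A ring stably equivalent to a right artinian ring, e.g., to a finite-dimensional algebra, is semiprimary. \qed
\end{corollary}

\begin{example}
Let $V$ be an infinite-dimensional vector space over a field $k$, and let $\Lambda_{n}$ be the tensor algebra of $V$ modulo the $n$th power of the augmentation ideal. For $n \geq 2$ this ring is semiprimary. It is not right coherent, since the right annihilator of a nonzero vector is $V^{\otimes(n-1)}$. The simple module is a node only for $n = 2$, and $\Lambda_{2}^{\natural}$ is the triangular ring from the introduction. So the stable category of $\Lambda_{2}$ has all products, whereas for $n \geq 3$ that of $\Lambda_{n}$ does not even have countable ones.
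\end{example}

\section{Main theorem}\label{Main}

We need one more classical fact, due to Auslander~\cite{A}. The left and right global dimensions of a semiprimary ring are both equal to the projective dimension of the left module $\Lambda/J$. In particular, a semiprimary ring is hereditary on both sides as soon as its radical is a projective left module. Such a ring is left perfect and right coherent.

\begin{theorem}\label{main}
For a ring $\Lambda$, the following are equivalent:
\begin{enumerate}
\item $\Lambda$-$\Modst$ is complete;
\item $\Lambda$-$\Modst$ is cocomplete;
\item $\Lambda$-$\Modst$ has cokernels;
\item $\Lambda$-$\Modst$ has kernels and countable products;
\item $\Lambda$ is semiprimary, and its radical is, as a left module, a direct sum of a projective module and nodes;
\item $\Lambda$ is semiprimary, and $\Ln$ is hereditary;
\item $\Lambda$ is stably equivalent to a semiprimary hereditary ring.
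\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). By Proposition~\ref{weak-cokernels}, the stable category has weak cokernels. Since it has kernels, it has cokernels by Lemma~\ref{formal}. It is additive and has coproducts, so it is cocomplete.
\smallskip

(2) $\Rightarrow$ (3) is trivial.
\smallskip

(3) $\Rightarrow$ (4). The stable category has products by Proposition~\ref{weak-cokernels}. It always has weak kernels, and hence it has kernels by Lemma~\ref{formal}.
\smallskip

(4) $\Rightarrow$ (5). By Proposition~\ref{semiprimary}, $\Lambda$ is semiprimary. By Theorem~\ref{kernels}, $\fz$ is nodal and $J = P \oplus N$, with $P$ projective and $N \in \Add \fz$. It remains to see that each simple submodule $S \simeq \Lambda e/Je$ of $\fz$ is a node.

As $S$ is singular, $Je \neq 0$. As $\fz^{2} = 0$, we have $\fz \subset J$, so $eJ \neq 0$. Let $b \in eJ$, and put $Y = \Lambda/(Jb + \fz)$. If the image of $b$ in $Y$ were nonzero, it would generate a copy of $S$ inside $JY$. But $S$ is injective over $\Lambda/\fz$, so that copy would be a direct summand of $Y$, which is impossible. Thus $(1-j)b \in \fz$ for some $j \in J$. It follows that $b \in \fz$, and $Jb = 0$. So $JeJ = 0$.
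\smallskip

(5) $\Rightarrow$ (6). Write $J = P \oplus N$, with $P$ projective and $N$ a direct sum of nodes. If $e$ is a node, then $\Lambda e$ does not embed in $J$, because $JeJ = 0$ and $Je \neq 0$. Hence $P$ is a direct sum of modules $\Lambda e$ with $e$ not a node, and therefore $\ve P = \ve J P = \fn P$. It follows that $\fn = \ve J = \fn P \oplus N$. As an object of $\mathbf{C}(\fn)$, the radical of $\Ln$ is
\[
(J/\fn,\ \fn,\ \mu) \simeq (P/\fn P,\ \fn P,\ \mu) \oplus (0, N, 0),
\]
which is projective. So $\Ln$ is hereditary.
\smallskip

(6) $\Rightarrow$ (7). This is Proposition~\ref{node-splitting}.
\smallskip

(7) $\Rightarrow$ (1). By Theorems~\ref{kernels} and~\ref{products}, the stable category has kernels and products.
\end{proof}

The definition of a node is left-right symmetric, and~\eqref{natural} shows that $(\Lambda^{\mathrm{op}})^{\natural} \simeq (\Ln)^{\mathrm{op}}$. Condition (6) therefore yields

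\begin{corollary}
The stable category of left modules over a ring is (co)complete if and only if the stable category of right modules is. \qed
\end{corollary}

The next corollary was proved in~\cite[Theorem~5.3]{Z} for rings without nonzero projective injective modules.

\begin{corollary}
The stable category of a left hereditary ring has cokernels if and only if the ring is left perfect and right coherent, if and only if the ring is semiprimary.
\end{corollary}

\begin{proof}
If there are cokernels, the ring is semiprimary by Theorem~\ref{main}. A semiprimary left hereditary ring is left perfect and right coherent. Finally, a left hereditary, left perfect, and right coherent ring satisfies condition (4) of Theorem~\ref{main}, by Theorems~\ref{kernels} and~\ref{products}.
\end{proof}

\begin{corollary}
Let $\Lambda$ be a commutative ring.
\begin{itemize}
\item[(a)] $\Lambda$-$\Modst$ has products if and only if $\Lambda$ is a finite product of local rings, each of which is artinian or has a square-zero maximal ideal.
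\item[(b)] $\Lambda$-$\Modst$ is (co)complete if and only if $\Lambda$ is a finite product of local rings with square-zero maximal ideals.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases either condition makes $\Lambda$ semiprimary, and hence a finite product of local rings. So we may assume that $\Lambda$ is local and semiprimary. If $J^{2} = 0$, then $J$ is zero or a direct sum of nodes, and the stable category is complete and cocomplete.

If $J^{2} \neq 0$, there are no nodes. As $J$ is nilpotent, it has a nonzero annihilator and is not free. So the stable category is neither complete nor cocomplete. By Theorem~\ref{products}, it has products exactly when $\Lambda$ is coherent. A commutative semiprimary ring is coherent if and only if it is artinian~\cite[Theorem~3.4]{C}.
\end{proof}

\end{document}
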